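\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\BWT}{BWT}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}

\title{On the Approximability of Ordering Strings\\ for the Concatenated BWT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way to index a set of $d$ strings is to join them with one repeated separator and take
the Burrows-Wheeler Transform (BWT) of the result. The size of a run-length compressed index
then depends on the order in which the strings were joined. If each string has its own
separator, an order with the minimum number $r^*$ of runs can be found in linear time. A single
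separator cannot always reproduce this order. We determine how many runs this can cost, and how
well the best order can be approximated, in both cases up to a constant in the exponent.

We prove that minimizing the number of runs with a single separator is NP-hard, already for
binary strings. It is even NP-hard to tell whether $r^*+3$ runs suffice or more than
$r^*+d/2^{8\sqrt{\log d}}$ are needed. Unless P $=$ NP, this rules out a linear time algorithm
that has been claimed for the problem. On the positive side, we give a Las Vegas algorithm that
runs in expected linear time and finds an order with $r^*+O(d/2^{\sqrt{\log d}/2})$ runs over any
integer alphabet. The approximation threshold of the problem is therefore
$1+2^{-\Theta(\sqrt{\log d})}$. We also obtain a deterministic polynomial time approximation
scheme.
\end{abstract}

\section{Introduction and Related Work}

Many compressed text indexes are built on the Burrows-Wheeler Transform~\cite{BW,FM}. For a text
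$T$, the string $\BWT(T)$ lists the last symbols of the rotations of $T$, taken in lexicographic
order of the rotations. On repetitive data this string has few \emph{runs} (maximal substrings
of equal symbols). The run-length FM-index~\cite{MN} and the $r$-index~\cite{GNP} occupy space
proportional to the number of runs.

The input to such an index is usually a collection of strings, such as genomes, reads or
documents, which must first be made into one text. There are two standard ways to do so. The
\emph{multidollar BWT} ends each string with its own separator. The \emph{concatenated BWT} uses
one separator $\$$ throughout and closes the text with an end marker $\#$. The second is what
one gets by running a single-string tool on a file with one string per line, and it is the
transform computed by Big-BWT~\cite{PFP}. See~\cite{CL} for a classification of existing tools.

In both cases we are free to choose the order of the strings, and the choice affects the number
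of runs. For instance, $\BWT(b\$baa\$\#)=\$abab\#\$$ has seven runs, while
$\BWT(baa\$b\$\#)=\$baab\$\#$ has six. On real read collections, reordering has reduced the
number of runs of the multidollar BWT by a factor of up to 31~\cite{CGLR}. This paper asks
whether the same savings are available with a single separator, and whether they can be found
efficiently.

\medskip\noindent
\textbf{Related Work:} For the multidollar BWT the question is settled. Cox et al.~\cite{Cox}
introduced reordering heuristics, Bentley, Gibney and Thankachan~\cite{BGT} gave an optimal
linear time algorithm, and Cenzato et al.~\cite{CGLR} implemented it.

The single-separator problem was posed by Cazaux and Rivals~\cite{CR} under the name
Min-Permutation-BWT. They state that it can be solved in linear time over a fixed alphabet.
Their argument (we refer to the arXiv version) optimizes over the leaf orders of a trie and
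identifies these with the circular orders of the strings. However, $d$ strings have $d!$ leaf
orders and only $(d-1)!$ circular orders. For the transform with an end marker, Cenzato and
Lipt\'ak~\cite{CL} showed that some orders are produced by no concatenation, and computed the
proportion of feasible orders for up to eleven strings. To our knowledge, neither the complexity
of optimizing over the feasible orders nor the worst-case loss against the multidollar optimum
has been determined.

Feasibility amounts to a certain permutation being a single cycle. Conditions of this kind also
arise in deciding where an end marker can be inserted to make a word a BWT~\cite{GLMR}, and in
inferring a string from its LCP array. K\"arkk\"ainen, Pi\c{a}tkowski and Puglisi~\cite{KPP}
proved the latter problem NP-complete by means of coupled switches that must be set so as to
form one cycle. The first phase of our reduction uses this idea. The last phase uses unary runs
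to make a stretch of the BWT display one row of a matrix, a device from the hardness proof for
alphabet ordering in~\cite{BGT}. The new difficulty here is that relocating one string can cost
only a constant number of runs and yet shift all the others, which changes the cycle structure
completely. Our two main lemmas (Lemmas~\ref{lem:fold} and~\ref{lem:shift}) bound, from both
sides, what such shifts can achieve.

\section{Problem Definitions and Our Results}

Throughout, $S$ is a set of $d\ge 2$ distinct nonempty strings of total length $N$ over an
alphabet $\Sigma$ of integers bounded by $O(N)$. The symbols $\#\prec\$$ are smaller than those
of $\Sigma$. We write $\rho(W)$ for the number of runs of a string $W$, and $[d]$ for
$\{0,\dots,d-1\}$. Logarithms are to base two.

\begin{problem}[Single-Separator Ordering (SSO)]
Given $S$, list its members as $s_1,\dots,s_d$ so that
$\rho(\BWT(s_1\$s_2\$\cdots s_d\$\#))$ is as small as possible.
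\end{problem}

Let $\OPT$ be this minimum. Let $r^*$ be the minimum number of runs of the multidollar BWT of
$S$, where, as usual, all separators are written as $\$$ in the output. We will see in
Section~\ref{sec:prelim} that $d\le r^*\le\OPT$.

\begin{theorem}\label{thm:hard}
For sets of $d$ binary strings with $\OPT\le 15d$, it is NP-hard to distinguish between
\[
\OPT\le r^*+3\qquad\text{and}\qquad \OPT> r^*+d/2^{8\sqrt{\log d}}.
\]
\end{theorem}

\begin{corollary}\label{cor:hard}
The decision version of SSO is NP-complete for binary strings. Approximating SSO within a factor
of $1+2^{-9\sqrt{\log d}}$ is NP-hard.
\end{corollary}

The form of this bound is best possible.

\begin{theorem}\label{thm:alg}
There is a Las Vegas algorithm with expected running time $O(N)$ that finds an order with at
most
\[
r^*+O\big(d/2^{\sqrt{\log d}/2}\big)
\]
runs. In particular, it approximates SSO within a factor of $1+O(2^{-\sqrt{\log d}/2})$.
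\end{theorem}

Thus, unless NP $=$ ZPP, the best ratio achievable in expected polynomial time is
$1+2^{-\Theta(\sqrt{\log d})}$. For a fixed accuracy, randomness is not needed.

\begin{corollary}\label{cor:ptas}
For every fixed $\varepsilon>0$, SSO has a deterministic polynomial time
$(1+\varepsilon)$-approximation.
\end{corollary}

The two theorems also give unconditional bounds on the price of using one separator.

\begin{corollary}\label{cor:gap}
Every set of $d$ strings satisfies $\OPT-r^*=O(d/2^{\sqrt{\log d}/2})$. For infinitely many $d$,
some set of $d$ binary strings satisfies $\OPT-r^*>d/2^{8\sqrt{\log d}}$.
\end{corollary}

All of these results also hold without the end marker, which is the setting of~\cite{CR} (see
the end of Section~\ref{sec:cyclic}). The algorithmic claim made there for Min-Permutation-BWT
therefore cannot hold as stated unless P $=$ NP.

\section{Preliminaries}\label{sec:prelim}

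Permutations are composed from right to left. We often use the standard fact that multiplying a
permutation, on either side, by the transposition of two points in different cycles merges these
two cycles and leaves the others intact.

\subsection{Blocks and Layouts}

The following description of the transform is known~\cite{Cox,CR,BGT,CL}. Let $u$ be a suffix,
possibly empty, of a member of $S$. The \emph{block} $B_u$ is the set of members of $S$ that end
in $u$. The \emph{label} of $s$ in $B_u$ is the symbol that precedes the suffix $u$ in $\$s$. A
block is \emph{mixed} if it has at least two different labels.

A \emph{layout} is a bijection $\tau:S\to[d]$. To form the string $W(\tau)$, go through the
blocks $B_u$ in lexicographic order of $u\$$, and write the labels of the members of each block
in the order given by $\tau$. This is the multidollar BWT in which the separators are ranked by
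$\tau$. We put $\cost(\tau)=\rho(W(\tau))$, so that $r^*=\min_\tau\cost(\tau)$. A \emph{change}
is a pair of adjacent unequal symbols; the number of runs is one more than the number of
changes.

The blocks are the internal nodes of the trie of the reversals of the strings $\$s$. This trie
has $d$ leaves, and a block with $c$ different labels has $c$ children and contains at least
$c-1$ changes. Summing over the blocks gives $r^*\ge d$.

\begin{lemma}[\cite{BGT}; in this form~\cite{CGLR}]\label{lem:bgt}
A layout of cost $r^*$ can be computed in $O(N)$ time.
\end{lemma}

\subsection{Cyclic Layouts}\label{sec:cyclic}

Let $\rk(s)\in[d]$ be the lexicographic rank of $s$ in $S$. A layout $\tau$ is \emph{cyclic} if
the permutation $\rk^{-1}\tau$ of $S$ is a single cycle. For example, $S=\{b,baa\}$ has two
layouts. The layout $\tau=\rk$ gives $W(\tau)=baab\$\$$ and is optimal but not cyclic. The other
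one is cyclic and gives $abab\$\$$.

\begin{lemma}\label{lem:concat}
(a) From a cyclic layout $\tau$ we can compute, in $O(N)$ time, an order of $S$ with at most
$\cost(\tau)+3$ runs.

(b) If an order of $S$ has $r$ runs, then there are layouts $\tau,\tau'$ such that
$\cost(\tau)\le r$, the layout $\tau'$ is cyclic, and $\tau,\tau'$ induce the same relative
order on some $d-1$ of the strings.
\end{lemma}

\begin{proof}
Let $T=s_1\$\cdots s_d\$\#$. The smallest rotation of $T$ begins with $\#$ and ends with $\$$.
Every other rotation begins with $u\$$, where $u$ is a suffix of some $s_i$. Rotations with the
same $u$ are compared by what follows, which is $\#$ if $i=d$ and $s_{i+1}\$$ otherwise. Let
$\tau$ put $s_d$ first and sort the other $s_i$ by $\rk(s_{i+1})$. Then $\BWT(T)$ is obtained
from $W(\tau)$ by replacing one $\$$ with $\#$ and prepending $\$$. Hence
\[
\cost(\tau)\le\rho(\BWT(T))\le\cost(\tau)+3 .
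\]
Define $\tau'(s_i)=\rk(s_{i+1})$, with $s_{d+1}=s_1$. This layout is cyclic and orders
$S\setminus\{s_d\}$ as $\tau$ does, which proves (b). If $\rk(s_1)=0$, then $\tau'=\tau$. So for
(a) it suffices to start with the smallest string and list $S$ along the cycle $\rk^{-1}\tau$.
\end{proof}

In particular $r^*\le\OPT$. Now suppose that $\#$ is omitted, and that we either sort rotations
or, as in~\cite{CR}, start the text with the smallest string and sort suffixes. The same
argument shows that the transform is exactly $W(\tau')$. Lemma~\ref{lem:concat} then holds with
$\tau=\tau'$ and without the term $3$, and our proofs apply unchanged.

\subsection{Induced Permutations}\label{sec:induced}

Let $g$ be a permutation of a finite set and let $Z$ be a subset. For $x\in Z$, let $g_Z(x)$ be
the first of $g(x),g^2(x),\dots$ that lies in $Z$. Then $g_Z$ is a permutation of $Z$, whose
cycles correspond to the cycles of $g$ that meet $Z$. Two rules follow from the definition:
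\begin{itemize}
\item if $Z'\subseteq Z$, then $(g_Z)_{Z'}=g_{Z'}$;
\item if the permutation $w$ moves only points of $Z$, then $(gw)_Z=g_Z\,w$.
\end{itemize}

\section{Hardness of Single-Separator Ordering}

We reduce from 3SAT-5, in which every clause contains three different variables and every
variable occurs in exactly five clauses.

\begin{lemma}[\cite{Feige}]\label{lem:feige}
There is a constant $0<\delta<1$ for which it is NP-hard to distinguish satisfiable 3SAT-5
formulas from those in which every assignment falsifies at least a $\delta$ fraction of the
clauses.
\end{lemma}

We call formulas of the second kind \emph{far}. Fix a formula with $m$ clauses. By taking
disjoint copies, we may assume that $m$ is as large as needed. Phase 1 turns the formula into a
permutation with switches. Phase 2 embeds this permutation into a larger one, whose short cycles
survive when a few points are relocated. Phase 3 builds strings whose cheap layouts can do
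nothing but set switches and relocate a few points.

\subsection{Reduction Phase 1}

Let $Z$ be a set of at least $12m$ points, to be chosen in Phase 2. For each of the $3m$
occurrences $o$ of a literal, take four points $a_o,b_o,c_o,e_o$ of $Z$, all distinct. The other
points of $Z$ are \emph{spare}. Let $\beta$ be a permutation of $Z$ with the following cycles:
\begin{itemize}
\item a \emph{main cycle} through all points $a_o$ and all spare points;
\item a \emph{link} $(b_o\;c_o)$ for each occurrence $o$;
\item a \emph{clause cycle} through the three points $e_o$ of each clause.
\end{itemize}
The pair $\{a_o,b_o\}$ is the \emph{literal switch} of $o$, and $\{c_o,e_o\}$ is its \emph{free
switch}. All switches are disjoint. For a set $Y$ of switches, let $w_Y$ be the permutation that
exchanges the two points of every switch in $Y$.

The switches are divided into ordered lists called \emph{groups}. Each free switch is a group by
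itself. The five literal switches of a variable form a group, in which the positive occurrences
precede the negated ones. There are $18m/5$ groups. We say that $Y$ is \emph{monotone} on a
group if the switches of the group that lie in $Y$ form a suffix of the list, possibly empty.

Let $Y^-$ be the set of literal switches of negated occurrences, and put $\alpha=\beta w_{Y^-}$.
Then $\alpha w_Y=\beta w_{Y\triangle Y^-}$. We call the switches in $Y\triangle Y^-$
\emph{active}.

\begin{lemma}\label{lem:switch}
(a) If the formula is satisfiable, then there is a set $Y$, monotone on all groups, such that
$\alpha w_Y$ is a single cycle.

(b) If the formula is far and $Y$ is monotone on all but at most $\delta m/10$ groups, then
there are at least $\delta m/2$ disjoint sets of nine points, each mapped to itself by
$\alpha w_Y$.
\end{lemma}

\begin{proof}
(a) Fix a satisfying assignment. Put into $Y$ all literal switches of the true variables, so
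that a literal switch is active exactly when its literal is true. Add the free switch of every
false occurrence, and the free switch of one true occurrence in each clause. This set is
monotone on all groups. The active switches join each true link to the main cycle, each clause
cycle to one true link, and each false link to its clause cycle. They therefore form a spanning
tree on the cycles of $\beta$, and applying them one by one merges all the cycles.

(b) Make a variable true exactly when the literal switch of one of its positive occurrences is
active. Suppose that $Y$ is monotone on the group of this variable. If a positive switch is
active, it lies in $Y$; then all negated switches lie in $Y$ and are inactive. So every active
switch of this group belongs to a true literal. The assignment falsifies at least $\delta m$
clauses, and at most $5\cdot\delta m/10$ clauses contain a variable whose group is not monotone.
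Hence at least $\delta m/2$ clauses have no active literal switch. For such a clause, the set of
its nine points $b_o,c_o,e_o$ is mapped to itself by $\beta$ and by $w_{Y\triangle Y^-}$.
\end{proof}

\subsection{Reduction Phase 2}

Let $h$ be the least positive integer with $2^{h^2}\ge 4m$. Put
\[
q=2^h,\qquad \ell_k=10\,(2q)^{h-k}\quad(0\le k\le h),\qquad d=\ell_0=10\cdot2^{h^2+h}.
\]
Since $2^{(h-1)^2}<4m$, we have
\begin{equation}\label{eq:size}
40m\le d<20\cdot 8^h m\qquad\text{and}\qquad h\le\sqrt{\log d}.
\end{equation}
In particular, $d=m^{1+o(1)}$.

We define \emph{$k$-segments}, which are intervals of $\ell_k$ integers. The only $0$-segment is
$[d]$. For $k<h$, cut each $k$-segment into $q$ \emph{cells} of length $2\ell_{k+1}$. The left
halves of these cells are the $(k+1)$-segments. Let $Z_k$ be the union of the $q^k$ many
$k$-segments, so that $|Z_k|=q^k\ell_k=d/2^k$. Let $R_k$ be the permutation of $Z_k$ that
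reverses each of these cells. It exchanges $Z_{k+1}$ with $Z_k\setminus Z_{k+1}$.

We apply Phase 1 with $Z=Z_h$, which consists of $2^{h^2}\ge 4m$ segments of length $10$. Give
each group its own $h$-segment, avoiding the one that contains $0$. Within this segment, place
the switches of the group on consecutive pairs $\{x,x+1\}$, proceeding \emph{from right to left}
in the order of the list. Neither $0$ nor $d-1$ lies in a switch.

Next we define permutations $P_k$ of $Z_k$ by $P_h=\alpha$ and
\[
P_k(x)=\begin{cases}
R_k(x) & \text{if } x\in Z_{k+1},\\
P_{k+1}(R_k(x)) & \text{if } x\in Z_k\setminus Z_{k+1}.
\end{cases}
\]
Let $P=P_0$. The purpose of the reversals is cancellation. Suppose that points are shifted
before each application of $P_k$. A point is then shifted once in the left half of its cell and
once in the mirrored right half, so only the difference of two nearby shifts remains. After $h$
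rounds of taking differences, nothing remains for most points.

\begin{lemma}\label{lem:fold}
Let $w$ be a permutation of $[d]$ that moves only points of $Z_h$.

(a) If $\alpha w$ is a single cycle on $Z_h$, then $Pw$ is a single cycle on $[d]$.

(b) Let $0<\mu\le1$, and let $\varphi$ be a permutation of $[d]$ that is increasing outside a set
$X$ of $K\le\mu^2d/(120\cdot3^h)$ points. Then $(P\varphi w)_{Z_h}=\alpha Fw$, where $F$ is a
permutation of $Z_h$ that moves fewer than $\mu d$ points.
\end{lemma}

\begin{proof}
For any permutation $\varphi$ of $[d]$, define the permutation $F_k$ of $Z_k$ by
$(P\varphi)_{Z_k}=P_kF_k$. Then $F_0=\varphi$, and Section~\ref{sec:induced} gives
$(P_kF_k)_{Z_{k+1}}=P_{k+1}F_{k+1}$ and $(P\varphi w)_{Z_h}=\alpha F_hw$. For $x\in Z_{k+1}$ write
$\bar x=R_k(F_k(x))$. We claim that
\begin{equation}\label{eq:step}
F_k(x)\in Z_{k+1}\ \text{ and }\ F_k(\bar x)\notin Z_{k+1}
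\quad\Longrightarrow\quad F_{k+1}(x)=R_k(F_k(\bar x)).
\end{equation}
Indeed, in this case $P_kF_k$ sends $x$ to $\bar x\notin Z_{k+1}$, and it sends $\bar x$ to
$P_{k+1}(R_k(F_k(\bar x)))\in Z_{k+1}$.

For (a), let $\varphi$ be the identity. By~\eqref{eq:step} every $F_k$ is the identity, so
$P_{Z_k}=P_k$. Every cycle of $P_k$ meets $Z_{k+1}$, and hence every cycle of $P$ meets $Z_h$. A
cycle of $Pw$ that avoided $Z_h$ would be a cycle of $P$. So every cycle of $Pw$ meets $Z_h$, and
(a) follows from $(Pw)_{Z_h}=\alpha w$.

For (b), put $\eta=\mu/(20\cdot3^h)$, $\eta_k=3^k\eta$ and $t_k(x)=F_k(x)-x$. We construct sets
$G_k\subseteq Z_k$ such that, for all $x,x'\in G_k$ in the same $k$-segment,
\begin{equation}\label{eq:inv}
|t_k(x)|\le\eta_k\ell_k\qquad\text{and}\qquad |t_k(x)-t_k(x')|\le\eta_k|x-x'|.
\end{equation}

\textbf{The set $G_0$:} Since $\varphi$ is increasing outside $X$, every $x\notin X$ satisfies
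\[
t_0(x)=|\{v\in X:\varphi(v)<\varphi(x)\}|-|\{v\in X:v<x\}|.
\]
Both terms are nondecreasing on $[d]\setminus X$ and lie between $0$ and $K$. Thus
$|t_0(x)|\le K\le\eta d$. Let $M(x)$ be the sum of the two terms, so that
$|t_0(x)-t_0(x')|\le|M(x)-M(x')|$. Call $x\notin X$ \emph{steep} if $M(x')-M(x)>\eta(x'-x)$ for
some $x'>x$ outside $X$. We count steep points as in the rising sun lemma. Repeatedly take the
smallest steep point $x$ that is not yet covered, choose a witness $x'$, and cover $[x,x')$.
These intervals are disjoint, and $M$ grows by at most $2K$ in total, so they cover at most
$2K/\eta$ points. Let $G_0$ consist of the points outside $X$ that are not steep. Then
\eqref{eq:inv} holds for $k=0$, and $|Z_0\setminus G_0|\le K+2K/\eta\le 3K/\eta$.

\textbf{From $G_k$ to $G_{k+1}$:} Let $\Delta=\lfloor\eta_k\ell_k\rfloor$, so that
$|t_k|\le\Delta$ on $G_k$. Let $G_{k+1}$ consist of the points $x\in Z_{k+1}$ such that
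\begin{itemize}
\item[(i)] $x\in G_k$;
\item[(ii)] all integers from $x-2\Delta$ to $x+2\Delta$ lie in the $(k+1)$-segment of $x$;
\item[(iii)] $\bar x\in G_k$.
\end{itemize}
Take such an $x$. On its cell, $R_k$ has the form $v\mapsto\kappa-v$. By (i) and (ii), the point
$F_k(x)=x+t_k(x)$ is in the left half of the cell, so $\bar x=\kappa-x-t_k(x)$ is in the right
half. By (ii) and (iii), the point $x+t_k(x)-t_k(\bar x)$ is in the left half. Its mirror image
is $F_k(\bar x)$, which is therefore in the right half. Now~\eqref{eq:step} gives
\[
t_{k+1}(x)=t_k(x)-t_k(\bar x).
\]
The points $x$ and $\bar x$ share a cell, so
$|t_{k+1}(x)|\le 2\eta_k\ell_{k+1}\le\eta_{k+1}\ell_{k+1}$. If $x'\in G_{k+1}$ is in the same
$(k+1)$-segment as $x$, then $|\bar x-\bar x'|\le(1+\eta_k)|x-x'|\le2|x-x'|$, and so
\[
|t_{k+1}(x)-t_{k+1}(x')|\le\eta_k|x-x'|+\eta_k|\bar x-\bar x'|\le\eta_{k+1}|x-x'|.
\]
This proves~\eqref{eq:inv} for $k+1$.

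\textbf{Counting the lost points:} At most $4\Delta q^{k+1}\le4q\eta d\,(3/2)^k$ points of
$Z_{k+1}$ violate (ii). A point that violates (i) lies in $Z_{k+1}\setminus G_k$. If $x$ violates
only (iii), then $\bar x$ lies in $(Z_k\setminus Z_{k+1})\setminus G_k$, and $x\mapsto\bar x$ is
injective. The last two kinds of points thus number at most $|Z_k\setminus G_k|$ together.
Summing over $k$ and using $q=2^h$,
\[
|Z_h\setminus G_h|\le\frac{3K}{\eta}+4q\eta d\sum_{k<h}(3/2)^k
\le\frac{3K}{\eta}+8\cdot3^h\eta d\le\frac{\mu d}{2}+\frac{2\mu d}{5}<\mu d .
\]
On $G_h$ we have $|t_h|\le10\eta_h=\mu/2<1$. As $t_h$ takes integer values, $F=F_h$ fixes every
point of $G_h$.
\end{proof}

\subsection{Reduction Phase 3}

We now create one binary string for each $x\in[d]$. Partition $[d]$ into \emph{columns}: each
switch is a column, and each remaining point is a column by itself. Number the columns
$2,3,\dots,L$ from right to left, and let $i(x)$ be the number of the column of $x$. Column $2$
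is $\{d-1\}$ and column $L$ is $\{0\}$. The switches of a group receive consecutive numbers,
increasing along the list.

Number the groups $2,3,\dots$; all these numbers are less than $d$. In the $j$-th switch
$\{x,x+1\}$ of a group, \emph{mark} $x+1$ if $j$ is odd, and mark $x$ if $j$ is even. Let
$\lambda(x)$ be the number of the group of $x$ if $x$ is marked, and let $\lambda(x)=d$
otherwise. The string of $x$ is
\[
0^{\,d-P^{-1}(x)}\;1\;0^{\,\lambda(x)}\;1^{\,i(x)}\;0\;1^{\,i(x)} .
\]
Let $S$ be the set of these $d$ strings. It has total length $O(d^2)$ and can be built in
polynomial time. We identify each string with its point $x$, so that layouts become permutations
of $[d]$. A string with more leading zeros is smaller, and therefore $\rk^{-1}=P$.

For a layout $\tau$, let $Y(\tau)$ be the set of switches $\{x,x+1\}$ with $\tau(x)>\tau(x+1)$.
Call a column \emph{misplaced} if $\tau$ puts one of its members before a member of a column
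with a higher number. The layout $w_Y$ has $Y(w_Y)=Y$ and no misplaced column.

\begin{lemma}\label{lem:strings}
Suppose that $\tau$ has $p$ misplaced columns and that $Y(\tau)$ fails to be monotone on $p'$
groups. Then $\cost(\tau)\ge r^*+2p+2p'$. If $p=p'=0$, then $\cost(\tau)=r^*$.
\end{lemma}

\begin{proof}
We first find the mixed blocks $B_u$. If $u=1^i$, the block is mixed exactly when $2\le i<L$. If
$u$ contains a $0$, then its final run of ones determines a column, and $B_u$ is contained in
that column. In this case $B_u$ is mixed exactly when the column is a switch and $u$ is the
longest common suffix of its two strings. For column $i$ in group $\gamma$, this suffix is
$u_{\gamma,i}=0^\gamma1^i01^i$.

\textbf{The blocks $B_{1^i}$:} Let $2\le i<L$. In $B_{1^i}$, the members of column $i$ have label
$0$ and the members of higher columns have label $1$. The preceding block belongs to the largest
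suffix that begins with $1^{i-1}0$. This suffix is $1^{i-1}01^L$. (For $i=2$, the suffixes that
start at the isolated $1$ begin with $100$ and are smaller.) Its only label is $1$. The following
block belongs to the smallest suffix that begins with $1^i0$. This suffix is $1^i01^i$, and its
only label is $0$. So $B_{1^i}$ lies between a $1$ and a $0$, and the number of changes inside it
and at its two borders is odd. This number is $1$ if column $i$ is not misplaced, and at least
$3$ otherwise. Column $L$ is never misplaced.

\textbf{The blocks of a group:} Fix a group $\gamma$ with $c\in\{1,5\}$ switches. As
$\gamma\ge2$, the suffixes that begin with $0^\gamma11$ are exactly
$u_{\gamma,2}<u_{\gamma,3}<\dots<u_{\gamma,L}$. All of them occur, because every column has an
unmarked point. Their blocks are therefore consecutive. In these blocks the marked points of
group $\gamma$ have label $1$, and all other members have label $0$. Since columns $2$ and $L$
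are not switches, the $c$ mixed blocks of the group are adjacent and have an unmixed block with
label $0$ on each side.

Let $y_j=1$ if the $j$-th switch of the group is in $Y(\tau)$, and let $y_j=0$ otherwise. By the
choice of the marks, the $j$-th mixed block reads $01$ if $j+y_j$ is odd, and $10$ otherwise.
Each of these blocks contains one change. There is a change before the first block exactly when
$y_1=1$, and between blocks $j$ and $j+1$ exactly when $y_j\ne y_{j+1}$. As $c$ is odd, there is
a change after the last block exactly when $y_c=0$. So the number of changes at the borders
equals the number of changes in $0\,y_1\cdots y_c\,1$. This number is $1$ if $Y(\tau)$ is
monotone on the group, and at least $3$ otherwise.

No pair of adjacent positions has been counted twice. The pairs not counted involve only unmixed
blocks and do not depend on $\tau$. Hence there is a number $r_0$, independent of $\tau$, such
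that $\cost(\tau)\ge r_0+2p+2p'$, with equality when $p=p'=0$. The identity layout has $p=p'=0$,
so $r_0=r^*$.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm:hard}:}
Each string has six runs, so every concatenation has $7d+1$ runs. Every text $T$ satisfies
$\rho(\BWT(T))\le2\rho(T)$~\cite{MRRSV}, and thus $\OPT\le15d$.

Suppose that the formula is satisfiable, and take $Y$ from Lemma~\ref{lem:switch}(a). The layout
$w_Y$ has cost $r^*$ by Lemma~\ref{lem:strings}. It is cyclic by Lemma~\ref{lem:fold}(a), since
$\rk^{-1}w_Y=Pw_Y$. Lemma~\ref{lem:concat}(a) gives $\OPT\le r^*+3$.

Suppose now that the formula is far. Put $E=d/2^{8\sqrt{\log d}}$ and $\mu=\delta m/(2d)$.
By~\eqref{eq:size} and $192<2^8$, for all large $m$ we have
\begin{equation}\label{eq:budget}
5\le E+2\le\frac{\delta^2d}{192000\cdot192^h}\le\frac{\mu^2d}{120\cdot3^h}\le\frac{\delta m}{10}.
\end{equation}
Assume that some order has at most $r^*+E$ runs. Take $\tau$ and $\tau'$ from
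Lemma~\ref{lem:concat}(b), and let $Y=Y(\tau)$ and $w=w_Y$. By Lemma~\ref{lem:strings}, at most
$E/2$ columns are misplaced in $\tau$, and $Y$ is monotone on all but at most $E/2$ groups.

Let $X$ be the union of the misplaced columns and the column of the one string excepted in
Lemma~\ref{lem:concat}(b). Then $|X|\le E+2$ and $w(X)=X$. The permutation $\tau w$ is increasing
outside $X$: within a switch by the definition of $Y$, and between two columns because the one
on the right is not misplaced. Hence $\varphi=\tau'w$ is also increasing outside $X$, and
$\rk^{-1}\tau'=P\varphi w$. By~\eqref{eq:budget} and Lemma~\ref{lem:fold}(b),
\[
(\rk^{-1}\tau')_{Z_h}=\alpha Fw,
\]
where $F$ moves fewer than $\mu d=\delta m/2$ points.

By~\eqref{eq:budget} and Lemma~\ref{lem:switch}(b), there are at least $\delta m/2$ disjoint sets
$C$ of nine points with $\alpha w(C)=C$. Their images under $w$ are disjoint, so for one of them
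$F$ fixes $w(C)$ pointwise. For this set, $\alpha Fw(C)=C$. Since $|Z_h|>9$, the permutation
$\alpha Fw$ has at least two cycles, and so does $\rk^{-1}\tau'$. This contradicts the fact that
$\tau'$ is cyclic. \qed

\medskip\noindent
\textbf{Proof of Corollary~\ref{cor:hard}:}
The decision version is in NP. It is NP-hard because the threshold $r^*+3$ can be computed by
Lemma~\ref{lem:bgt}. For a satisfiable formula, a $(1+2^{-9\sqrt{\log d}})$-approximation has at
most $r^*+3+15d/2^{9\sqrt{\log d}}$ runs. For large $d$ this is at most
$r^*+d/2^{8\sqrt{\log d}}$, so it separates the two cases of Theorem~\ref{thm:hard}. \qed

\section{Approximating Single-Separator Ordering}

Our algorithm starts from a layout of cost $r^*$ and makes it cyclic. Cycles can always be
joined at a price of two runs each.

\begin{lemma}\label{lem:merge}
Given $\rk$ and a layout $\tau$ for which $\rk^{-1}\tau$ has $c$ cycles, we can compute a cyclic
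layout of cost at most $\cost(\tau)+2(c-1)$ in $O(d)$ time.
\end{lemma}

\begin{proof}
The permutation $\psi=\tau\rk^{-1}$ of $[d]$ is conjugate to $\rk^{-1}\tau$. Exchanging the
strings at positions $p-1$ and $p$ replaces $\psi$ by $(p-1\;\;p)\,\psi$. Perform this exchange,
in increasing order of $p$, for every $p>0$ that is the minimum of one of the original cycles of
$\psi$. Just before the exchange at $p$, the original cycles with a smaller minimum have been
merged into one cycle, which contains $p-1$, and the others are intact. So each of the $c-1$
exchanges merges two cycles.

Two strings have different labels in only one common block, that of their longest common suffix.
Exchanging two strings that are adjacent in the layout therefore exchanges two adjacent symbols
of $W(\tau)$ and alters nothing else. This adds at most two runs.
\end{proof}

Since $c$ can be as large as $d$, this lemma alone guarantees only $r^*+2d+1$ runs. To do
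better, we first relocate a few strings so that the resulting shifts destroy almost all short
cycles. Relocating an arbitrary string may be expensive, but cheap strings always exist.

\begin{lemma}\label{lem:free}
For any $K<d$, we can find in $O(N+K\log d)$ time a set $X\subseteq S$ of $K$ strings with the
following property. If two layouts $\tau_0,\tau$ induce the same relative order on
$S\setminus X$, then $\cost(\tau)\le\cost(\tau_0)+4K\log d$.
\end{lemma}

\begin{proof}
Say that a block is \emph{mixed in $S'\subseteq S$} if its members from $S'$ have at least two
different labels. Walk down the trie of $S'$, and at every branching node move to a child that
has at most half of the leaves. The walk ends at a string that lies in at most $\log d$ blocks
mixed in $S'$. Starting from $S_1=S$, choose such a string $x_j\in S_j$ and put
$S_{j+1}=S_j\setminus\{x_j\}$. Let $X=\{x_1,\dots,x_K\}$. We keep the trie compacted and store
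leaf counts. At each node it suffices to compare two children and take the smaller, so finding
and deleting each $x_j$ takes $O(\log d)$ time.

To pass from $\tau_0$ to $\tau$, delete $X$ and then insert $x_K,\dots,x_1$ in the relative
positions given by $\tau$. Deletions do not increase the number of changes inside a block.
Inserting $x_j$ adds at most two changes inside each block that contains $x_j$ and is mixed in
$S_j$, and adds none inside other blocks. So the changes inside blocks increase by at most
$2K\log d$.

A block that reads differently under $\tau_0$ and $\tau$ is mixed and meets $X$. If $x_j$ is its
member in $X$ of least index, then the block is mixed in $S_j$. So there are at most $K\log d$
such blocks, and the changes at the borders of blocks increase by at most $2K\log d$.
\end{proof}

\noindent
\textbf{Random Shifts:} We use the strings of $X$ as spacers, placed at random on $h$ different
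scales. The parameters of this section are independent of those in the reduction. Let $h\ge1$,
and let $Q>2h$ be a power of two such that $(4^hQ)^h\le d$. Put
\[
D_k=(4^hQ)^{h-k}\quad(0\le k\le h),\qquad A_k=D_k/Q=4^hD_{k+1}\quad(0\le k<h),
\]
\[
K=\sum_{k<h}\lceil d/D_k\rceil A_k\le 2hd/Q<d,\qquad n=d-K .
\]
For $0\le k<h$ and $0\le j<\lceil d/D_k\rceil$, draw $U_{k,j}$ from $[A_k]$, uniformly and
independently. For $x\in[n]$ define
\[
t(x)=\sum_{k<h}\Big(\lfloor x/D_k\rfloor A_k+U_{k,\lfloor x/D_k\rfloor}\Big).
\]
The $k$-th summand is nonnegative, nondecreasing in $x$, and less than
$\lceil d/D_k\rceil A_k$. So for every outcome, $x\mapsto x+t(x)$ is a strictly increasing map
from $[n]$ into $[d]$.

\begin{lemma}\label{lem:shift}
Let $\pi:[n]\to[d]$ be any fixed injection. Let $g$ be the partial injection on $[n]$ given by
$g(x)=\pi^{-1}(x+t(x))$ wherever this is defined. The expected number of cycles of $g$ is at most
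$3d/2^h$.
\end{lemma}

\begin{proof}
There are at most $d/2^h$ cycles of length at least $2^h$. Call the other cycles \emph{short}.

A \emph{$k$-interval} is a maximal set of points $x\in[n]$ with the same value of
$\lfloor x/D_k\rfloor$. A \emph{$k$-return} of length $p$ is a sequence $x_0,\dots,x_p$ with
$1\le p<2^k$ and $x_{i+1}=g(x_i)$, such that $x_0$ and $x_p$ lie in the same $k$-interval. Its
\emph{center} is $x_j$, where $j=\lfloor(p-1)/2\rfloor$. A $(k+1)$-return is \emph{isolated} if
no $x_i$ with $0\le i\le p-1$ and $i\ne j$ lies in the $k$-interval of its center.

Suppose that a $(k+1)$-return is not isolated because of the index $i$. Then
\[
1\le|i-j|\le\lceil(p-1)/2\rceil\le2^k-1,
\]
so the part of the sequence between $x_i$ and $x_j$ is a $k$-return. Going once around a short
cycle gives an $h$-return, and there are no $0$-returns. It follows that every short cycle
contains an isolated $(k+1)$-return for some $0\le k<h$.

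Fix $z\in[n]$, $0\le k<h$ and $1\le p<2^{k+1}$. Let $\mathcal E(z,k,p)$ be the event that $z$ is
the center of an isolated $(k+1)$-return of length $p$. Let $I$ be the $k$-interval of $z$, and
let $U=U_{k,\lfloor z/D_k\rfloor}$. Condition on all random variables other than $U$. As $U$
affects $t$ only on $I$, this fixes the restriction $g'$ of $g$ to $[n]\setminus I$. If the event
occurs, then isolation gives
\[
(g')^{j}(x_0)=z\qquad\text{and}\qquad x_p=(g')^{p-j-1}(g(z)).
\]
The map $g'$ is injective. By the first equation, $x_0$ is the same for all values of $U$ for
which the event occurs. Different such values give different values of $z+t(z)$, hence of
$g(z)$, and hence, by the second equation, of $x_p$. But $x_p$ must lie in the $(k+1)$-interval
of $x_0$, which has at most $D_{k+1}$ points. Therefore
\[
\Pr[\mathcal E(z,k,p)]\le D_{k+1}/A_k=4^{-h}.
\]
There are fewer than $2^{h+1}d$ triples $(z,k,p)$, and different cycles give different centers.
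So the expected number of short cycles is at most $2d/2^h$.
\end{proof}

\noindent
\textbf{The Algorithm:}
\begin{enumerate}
\item Compute a layout $\tau_0$ of cost $r^*$ (Lemma~\ref{lem:bgt}) and a set $X$ of $K$ strings
(Lemma~\ref{lem:free}). List $S\setminus X$ as $v_0,\dots,v_{n-1}$ in the order $\tau_0$, and put
$\pi(x)=\rk(v_x)$.
\item Draw the variables $U_{k,j}$, and repeat until $g$ has at most $6d/2^h$ cycles.
\item Put $\tau(v_x)=x+t(x)$, and assign the $K$ unused positions to $X$ arbitrarily.
\item Make $\tau$ cyclic (Lemma~\ref{lem:merge}) and output the corresponding order
(Lemma~\ref{lem:concat}(a)).
\end{enumerate}
The layouts $\tau$ and $\tau_0$ induce the same relative order on $S\setminus X$. At most $K$
cycles of $\rk^{-1}\tau$ meet $X$, and the others correspond to the cycles of $g$. The number of
runs of the output is therefore at most
\begin{equation}\label{eq:total}
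r^*+4K\log d+2K+12d/2^h+3 .
\end{equation}

\noindent
\textbf{Proof of Theorem~\ref{thm:alg}:}
Take $h=\lfloor\sqrt{(\log d)/3}\rfloor$ and $Q=2^h$. If $h<3$, then $d$ is bounded by a
constant, and it is enough to apply Step 4 to $\tau_0$. Otherwise $Q>2h$ and
$(4^hQ)^h=2^{3h^2}\le d$, as required. Since $K\le2hd/2^h$ and $1/\sqrt3>1/2$, the
bound~\eqref{eq:total} is
\[
r^*+O\big(dh\log d/2^h\big)=r^*+O\big(d/2^{\sqrt{\log d}/2}\big).
\]
The approximation ratio follows from $d\le r^*\le\OPT$.

For the running time, the ranks and the trie are obtained by radix sorting in $O(N)$ time. As
$K\log d=O(d)$, Step 1 takes $O(N)$ time. There are $O(d)$ random variables, and the $k$-th
summand of $t$ changes only at multiples of $D_k$. So one round of Step 2 takes $O(d)$ time. By
Lemma~\ref{lem:shift} and Markov's inequality, each round succeeds with probability at least
$1/2$. Steps 3 and 4 take $O(N)$ time. \qed

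\medskip\noindent
\textbf{Proof of Corollary~\ref{cor:ptas}:}
Choose a constant $h\ge1$ with $12/2^h\le\varepsilon/2$, and let $Q$ be the least power of two
that is at least $\log^2d$. If $d$ exceeds a constant depending on $\varepsilon$, then the
conditions on $Q$ hold and~\eqref{eq:total} is at most
$r^*+\varepsilon d\le(1+\varepsilon)\OPT$. For smaller $d$, try all orders.

It remains to derandomize Step 2. The event $\mathcal E(z,k,p)$ is a disjoint union, over a fixed
family of sequences $x_0,\dots,x_p$, of the events that $g(x_i)=x_{i+1}$ for all $i<p$. Each of
these depends on at most $h2^h$ of the variables. So the probability of $\mathcal E(z,k,p)$ is
unchanged, and Lemma~\ref{lem:shift} remains true, if the variables are uniform and only
$h2^h$-wise independent. There are at most $hd$ variables, and their ranges have sizes that are
powers of two and at most $d$. We use the standard construction (see, e.g.,~\cite{ABI}): evaluate
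a random polynomial of degree less than $h2^h$ at distinct points of the field with
$2^{\lceil\log(hd)\rceil}$ elements, and keep the required number of bits. There are polynomially
many such polynomials, and we try them all. \qed

\medskip\noindent
\textbf{Proof of Corollary~\ref{cor:gap}:}
The upper bound is Theorem~\ref{thm:alg}. Far formulas exist, since the reduction behind
Lemma~\ref{lem:feige} produces one from any unsatisfiable formula. Disjoint copies give
arbitrarily large ones. The proof of Theorem~\ref{thm:hard} turns them into the required sets.
\qed

\section{Discussion and Open Problems}

The function $2^{\sqrt{\log d}}$ arises for the same reason in both bounds. Cancelling a shift on
one more scale doubles the length of a cycle. Lemma~\ref{lem:fold} shows that doubling is enough,
and Lemma~\ref{lem:shift} shows that it is needed. When about $d/2^h$ strings may be relocated,
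successive scales differ by a factor of $2^{\Theta(h)}$, so $h$ scales fit when $h^2$ is of order
$\log d$.

Our results are asymptotic, and they leave the constant in the exponent between $1/2$ and $8$.
We do not know whether the full guarantee of Theorem~\ref{thm:alg} can be achieved
deterministically in polynomial time. The hard instances use strings of length $\Theta(d)$, so
better bounds may hold for short reads. Finally, our algorithms assume that the strings are
distinct.

\begin{problem}[SSO with repeated strings]
Given a multiset of strings, list its members so that the concatenated BWT has as few runs as
possible.
\end{problem}

This problem is NP-hard by Corollary~\ref{cor:hard}. With repetitions, however, $r^*$ can be far
smaller than the number $d$ of strings, and an additive error of $o(d)$ no longer gives a ratio
close to one. Whether it has a polynomial time approximation scheme is open.

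\end{document}
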